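# A short proof of level aspect subconvexity for GL(2) × GL(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a newform of prime level $p$ with any central character, and let $g$ be a fixed cusp form or Eisenstein series of level one. We give a short proof that $L(1/2,f\otimes g)\ll p^{1/2-1/190+\varepsilon}$. This contains the bound $p^{1/2-1/524+\varepsilon}$ of Aggarwal, Kumar, Kwan, Leung, Li and Young. The proof uses no trace formula, delta symbol, stationary phase or earlier subconvexity bound. The Bettin–Chandee theorem is replaced by Cauchy's inequality and Weil's bound for Kloosterman sums.

## 1. Introduction

Let $p$ be prime. Let $f$ be a cuspidal Hecke newform of level $p$ with central character $\chi \pmod p$, trivial or not. It may be holomorphic of any weight $\ge1$, or a Maass form of weight $0$ or $1$.

Let $g$ be a Hecke eigenform of level one. It may be a holomorphic or Maass cusp form, or the Eisenstein series with $\lambda_g(n)=\sum_{uv=n}(u/v)^{i\tau}$ for a fixed real $\tau$. Put
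$$L(s,f\otimes g)=L(2s,\chi)\sum_{n\ge1}\lambda_f(n)\lambda_g(n)n^{-s}.$$

**Theorem.** *For every $\varepsilon>0$,*
$$L(1/2,f\otimes g)\ll p^{1/2-1/190+\varepsilon}.$$
*The implied constant depends only on $\varepsilon$, $g$ and the archimedean parameter of $f$.*

### Earlier results

Write the bound as $p^{1/2-\delta+\varepsilon}$. For Eisenstein $g$, a saving $\delta>0$ is due to Duke, Friedlander and Iwaniec [DFI1, DFI3]. For cuspidal $g$, Kowalski, Michel and VanderKam [KMV] treated trivial $\chi$. Nontrivial $\chi$ was treated by Michel [Mi] and by Harcos and Michel [HM], and Harcos later reached $\delta=1/1413$. Michel and Venkatesh [MV] solved the problem over number fields in all aspects. Larger savings in special cases are due to Blomer and Khan, to Raju and to Zacharias; see [A+, Table 1].

Aggarwal, Kumar, Kwan, Leung, Li and Young [A+] obtained $\delta=1/524$ uniformly, by the delta method. Their proof rests on the theorem of Bettin and Chandee [BC] on Kloosterman fractions, which refines [DFI2].

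The best general exponent we know for cuspidal $g$ is $\delta=1/64$, due to Humphries and Yang [HY]. They use a regularised spectral reciprocity formula, two moment estimates and a Burgess-type bound for twists. See Yang [Y] for $L(1/2,f)$.

### What is new

Our exponent improves on [A+] but not on [HY]. The contribution is the proof. Every earlier proof known to us for nontrivial $\chi$ needs either spectral theory together with a subconvex bound for twists, or the theorems of [DFI2, BC]. Ours needs neither.

From [A+] we keep the route to Kloosterman fractions: amplification, Voronoi summation, Cauchy's inequality, Poisson summation and reciprocity. But we discard the delta symbol. Instead we approximate the integral of a trigonometric polynomial by its plain average over the reduced fractions $a/(rs)$, where $r$ and $s$ are large primes. This has three effects.

1. The moduli factor, so cancellation in the Kloosterman fractions takes a few lines (Lemma 3).
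2. The moduli have no small prime factors, so there are no common divisors to track.
3. The moduli have a single size and the two Voronoi sums are not coupled, so there are no oscillatory integrals to analyse.

The price is a mean square estimate (Lemma 2). It is immediate for cuspidal $g$. For Eisenstein $g$ we deduce it from the large sieve.

The freedom to choose the moduli is Jutila's idea [J], and the use of factorable moduli for subconvexity is Munshi's [Mu]. The amplifier comes from [DFI1]. It was combined with the circle method for this problem by Raju [R].

### Notation

We write $e(x)=e^{2\pi ix}$ and $S(a,b;c)$ for the Kloosterman sum. A star restricts a sum to reduced residues. Fix a small $\varepsilon>0$ and let $p$ be large. We write $A\lesssim B$, or $A=\tilde O(B)$, if $A\ll p^{O(\varepsilon)}B$ with an absolute constant in the exponent.

## 2. Preliminaries

We quote the following standard facts. Here $\phi$ is $f$ or $g$, with level $q\in\{p,1\}$, weight $\kappa$ and character $\chi_\phi$.

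**Hecke eigenvalues.** For a prime $\nu$ and $\ell\in\{\nu,\nu^2\}$,
$$\lambda_f(\ell n)=\lambda_f(\ell)\lambda_f(n)-\chi(\nu)\lambda_f(\ell/\nu)\lambda_f(n/\nu),\tag{1}$$
where the last term is absent if $\nu\nmid n$. We also have
$$|\lambda_f(pn)|\le|\lambda_f(n)|,\qquad \sum_{n\le x}|\lambda_\phi(n)|^2\ll (px)^\varepsilon x.\tag{2}$$
The second bound is the Rankin–Selberg bound in Iwaniec's uniform form; see [I] and [DFI3, §19].

**Approximate functional equation.** The function $L(s,f\otimes g)$ is entire, of conductor $p^2$. So [IK, Theorem 5.3 and Proposition 5.4] and a smooth partition of unity give
$$L(1/2,f\otimes g)\lesssim 1+\sup_{N,V}\frac{|\mathcal S|}{\sqrt N},\qquad \mathcal S=\sum_n\lambda_f(n)\lambda_g(n)V(n/N).\tag{3}$$
Here $1/2\le N\le p^{1+\varepsilon}$, and $V$ is smooth and supported in $[1,2]$, with $V^{(j)}\ll_j1$.

**Automorphy** (see [IK, Chapters 14–15] and [DFI3]). Multiply holomorphic forms by $y^{\kappa/2}$, and put $(\phi|\gamma)(z)=\big(\frac{|cz+d|}{cz+d}\big)^\kappa\phi(\gamma z)$, where $(c,d)$ is the bottom row of $\gamma$. Then $\phi|\gamma=\chi_\phi(d)\phi$ for $\gamma\in\Gamma_0(q)$. The Fricke involution gives
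$$\phi\Big|\begin{pmatrix}0&-1\\ q&0\end{pmatrix}=\eta\,\phi^*,\qquad \phi^*(z)=\overline{\phi(-\bar z)},\qquad|\eta|=1.$$
The Fourier expansion is
$$\phi(x+iy)=\phi_0(y)+\sum_{n\ne0}\frac{\lambda_\phi(|n|)}{\sqrt{|n|}}K(ny)e(nx).$$
The Whittaker function $K$ depends only on the archimedean type of $\phi$. It is nonzero for large positive $y$, and $(y\partial_y)^jK(y)\ll_j|y|^\sigma e^{-|y|}$ for some $\sigma>0$. Cusp forms are bounded and have $\phi_0=0$. For the completed Eisenstein series, $\phi_0(y)\ll\sqrt y\,(1+|\log y|)$.

**Exponential sums.** Ramanujan sums satisfy $|S(h,0;c)|\le(h,c)$. Hence
$$\sum_{c\le C}|S(h,0;c)|\ll C|h|^\varepsilon\qquad(h\ne0).\tag{4}$$
Weil's bound is $S(h,b;c)\ll (h,b,c)^{1/2}c^{1/2+\varepsilon}$. By completion, it gives for any interval $I$ of integers
$$\sum_{\substack{u\in I\\(u,c)=1}}e\Big(\frac{b\bar u}c\Big)\ll\frac{|I|}{c}(b,c)+\sum_{0<|h|\le c/2}\frac{|S(h,b;c)|}{|h|}\ll\frac{|I|}{c}(b,c)+c^{1/2+2\varepsilon}.\tag{5}$$
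The large sieve [IK, Theorem 7.7] states that if the points $\theta_i$ are $\Delta^{-1}$-spaced modulo $1$, with $\Delta\ge1$, then
$$\sum_i\Big|\sum_{|m|\le M}x_me(m\theta_i)\Big|^2\ll(M+\Delta)\sum_m|x_m|^2.$$

### Voronoi summation

We need only a soft form of Voronoi's formula. We prove it for all types of forms at once, by a concrete version of the usual argument with Whittaker models (compare [AC]). Let $\|V\|=\max_{j\le B}\sup|V^{(j)}|$, where $B=B(\varepsilon)$ is large enough.

**Lemma 1.** *Let $V$ be smooth and supported in $[1/2,9]$, and let $1\le X,C\le p^2$. There are coefficients*
$$x_m(t)\ll\|V\|\,|\lambda_\phi(|m|)|\,|m|^{-1/2}$$
*such that, for all $c\le4C$ and all $a$ with $(c,aq)=1$,*
$$\sum_n\lambda_\phi(n)V\Big(\frac nX\Big)e\Big(\frac{an}c\Big)=\chi_\phi(c)\sqrt X\int_{\mathbb R}\ \sum_{0<|m|\le p^\varepsilon qC^2/X}x_m(t)\,e\Big(\frac{-\overline{aq}\,m}c\Big)\frac{c^{-2it}\,dt}{1+t^2}+E(c)+O(\|V\|p^{-100}).$$
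*Here $E(c)=0$ for cusp forms. For Eisenstein series, $E(c)$ is independent of $a$ and $E(c)\lesssim\|V\|X/c$.*

*Proof.* Fix $y_0\ge1$ such that $K(y_0x)\ne0$ for $x\ge1/2$. Extend $\sqrt x\,V(x)/K(y_0x)$ by zero to $\mathbb R$, and write it as $\int\psi(u)e(ux)\,du$. Then $\psi(u)\ll\|V\|(1+|u|)^{-B}$. With $z=u+iy_0$, the Fourier expansion gives, for all real $\alpha$,
$$\sum_n\lambda_\phi(n)V(n/X)e(n\alpha)=\sqrt X\int\psi(u)\,\phi(\alpha+z/X)\,du.\tag{6}$$

Choose integers $b,d$ with $adq-bc=1$, and put $w=-1/z$. Automorphy under
$$\begin{pmatrix}aq&b\\ cq&dq\end{pmatrix}=\begin{pmatrix}-b&a\\ -dq&c\end{pmatrix}\begin{pmatrix}0&-1\\ q&0\end{pmatrix}$$
gives
$$\phi\Big(\frac ac+\frac zX\Big)=\eta\,\chi_\phi(c)\Big(\frac w{|w|}\Big)^\kappa\phi^*\Big(-\frac dc+\frac{Xw}{qc^2}\Big).$$
Insert this in (6) and expand $\phi^*$. The constant term gives $E(c)$, with the stated properties. The other terms give
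$$\chi_\phi(c)\sqrt X\sum_{m\ne0}\frac{\overline{\lambda_\phi(|m|)}}{\sqrt{|m|}}\,e\Big(\frac{-\overline{aq}\,m}c\Big)V^*\Big(\frac{mX}{qc^2}\Big),$$
where
$$V^*(y)=\eta\int\psi(u)\,(w/|w|)^\kappa\,\overline{K(y\operatorname{Im}w)}\,e(y\operatorname{Re}w)\,du.$$

We have $|z|^{-2}\le\operatorname{Im}w\le|w|\le1$. So, if $B$ is large in terms of $A$,
$$(y\partial_y)^jV^*(y)\ll\|V\|\,|y|^\sigma(1+|y|)^{-A}\qquad(j=0,1,2).$$
Taking $A$ large in terms of $\varepsilon$, we may truncate the sum over $m$ as stated. Mellin inversion gives $V^*(\pm y)=\int v_\pm(t)y^{it}(1+t^2)^{-1}dt$ for $y>0$, with $v_\pm(t)\ll\|V\|$. Inserting this proves the lemma. ∎

## 3. The amplifier and the moduli

Put $P=p^{1/95}$. By (3), the Theorem follows from
$$\mathcal S\lesssim\sqrt{Np/P}.\tag{7}$$
By (2) we have $\mathcal S\lesssim N$, so we may assume that $p/P\le N\le p^{1+\varepsilon}$.

Consider the primes $\nu\in(P,2P]$. If $|\lambda_f(\nu)|\ge1/2$ for at least half of them, let $\mathcal L$ be the set of those primes and put $L=P$. Otherwise let $\mathcal L$ be the set of squares of the remaining primes and put $L=P^2$. Recall that $\lambda_f(\nu)^2-\lambda_f(\nu^2)=\chi(\nu)$. In both cases, therefore,
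$$\mathcal L\subset[L,4L],\qquad P/\log p\ll|\mathcal L|\le P,$$
and each $\ell\in\mathcal L$ satisfies $|\lambda_f(\ell)|\ge1/2$ and $|\lambda_f(\ell/\nu)|\le1$.

Put $b_\ell=1/\lambda_f(\ell)$ and $\mathcal S_\ell=\sum_n\lambda_f(\ell n)\lambda_g(n)V(n/N)$. By (1) and (2),
$$\sum_{\ell\in\mathcal L}|\mathcal S-b_\ell\mathcal S_\ell|\ll\sum_\nu\sum_{n\le2N,\ \nu\mid n}\big(|\lambda_f(n/\nu)|^2+|\lambda_g(n)|^2\big)\lesssim N.$$
Hence
$$\mathcal S=\frac1{|\mathcal L|}\sum_{\ell\in\mathcal L}b_\ell\mathcal S_\ell+\tilde O(N/P).\tag{8}$$

Now set
$$X=NL,\qquad R=P^{16},\qquad Q=L\sqrt{Pp}=LR^3,\qquad M=\frac{p^{1+\varepsilon}Q^2}X,\qquad N'=\frac{p^\varepsilon Q^2}N.$$
The last two numbers will be the lengths of the dual sums. We record that
$$pN'=LM,\qquad Q^2/L\le M\le p^\varepsilon Q^2,\qquad 8LN'\le 8p^\varepsilon P^8\le R.\tag{9}$$

Our set of moduli is
$$\mathcal C=\{rs:\ r,s\text{ prime},\ R<r\le2R,\ Q/R<s\le2Q/R\}\subset(Q,4Q].$$
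By Chebyshev's estimate, $\Lambda:=\sum_{c\in\mathcal C}\varphi(c)\gg Q^2/\log^2p$. Since $2R<Q/R$ and $4Q<p$, the factorisation $c=rs$ is unique, and:

> $(*)$ Every $c\in\mathcal C$ is coprime to $p$ and to every integer $h$ with $0<|h|\le R$.

## 4. Sampling at fractions

Fix a smooth $U$ supported in $[1/2,9]$ and equal to $1$ on $[1,8]$. Put
$$F(\alpha)=\sum_m\lambda_f(m)U(m/X)e(m\alpha),\qquad G(\alpha)=\sum_n\lambda_g(n)V(n/N)e(n\alpha).$$
For $\ell\in\mathcal L$, the constant term of the trigonometric polynomial $F(\alpha)G(-\ell\alpha)$ is $\mathcal S_\ell$.

**Lemma 2.** *For $\ell\in\mathcal L$ we have $\displaystyle\int_0^1|F(\alpha)G(-\ell\alpha)|^2d\alpha\lesssim pX$.*

*Proof.* If $g$ is cuspidal, it is bounded, so $G\ll\sqrt N$ by (6). Also $\int_0^1|F|^2\lesssim X$ by (2), and we are done.

Now let $g$ be Eisenstein. Then $G$ is large near fractions with small denominator, and we show that $F$ has little mass there.

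Choose a smooth $\omega$ on $(0,\infty)$ with $\omega(x)+\omega(1/x)=1$ and $\omega(x)=0$ for $x\ge2$. Then
$$G(\theta)=2\sum_{u\le2\sqrt N}\sum_v\omega(u/v)\cos\big(\tau\log(u/v)\big)V(uv/N)e(uv\theta).$$
By Poisson summation, the sum over $v$ is $\ll_A(N/u)\sum_{b\in\mathbb Z}(1+N|\theta-b/u|)^{-A}$. Writing $b/u=a/d$ in lowest terms, we get
$$G(\theta)\lesssim\sum_{d\le2\sqrt N}\ \sum_{a\in\mathbb Z,\ (a,d)=1}\frac Nd\,(1+N|\theta-a/d|)^{-A}.$$
These fractions are $(4N)^{-1}$-spaced. So by Cauchy's inequality $|G(\theta)|^2$ obeys the same bound with $N^2/d^2$ in place of $N/d$. The bound is even in $\theta$. Substituting $\alpha=a/(\ell d)+\beta/X$ and using $N\ell\ge X$, we find that the integral in the lemma is
$$\lesssim\frac{N^2}X\int_{\mathbb R}\ \sum_{d\le2\sqrt N}\frac1{d^2}\sum_{\substack{a\bmod\ell d\\(a,d)=1}}\Big|F\Big(\frac a{\ell d}+\frac\beta X\Big)\Big|^2\frac{d\beta}{(1+|\beta|)^A}.\tag{10}$$

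Consider a dyadic range $D/2<d\le D$. The fractions $a/(\ell d)$ are distinct modulo $1$. Write each in lowest terms as $b/c$, so that $c\mid\ell d$ and $c\le4LD<p$. Apply Lemma 1 to $f$, with $C=LD$ and the test function $U(x)e(\beta x)$. The dual sum has length $p^{1+\varepsilon}LD^2/N\ge LD^2$.

The dual fractions $-\overline{bp}/c$ are again distinct modulo $1$. Any two have a common denominator $\ell dd'\le4LD^2$, so they are $(4LD^2)^{-1}$-spaced. Cauchy's inequality in $t$, the large sieve and (2) now give
$$\sum_{D/2<d\le D}\ \sum_{\substack{a\bmod\ell d\\(a,d)=1}}\Big|F\Big(\frac a{\ell d}+\frac\beta X\Big)\Big|^2\lesssim(1+|\beta|)^{2B}X\,\frac{pLD^2}N.$$
With $A=2B+2$, each dyadic range contributes $\lesssim pLN=pX$ to (10). ∎

Write $F(\alpha)G(-\ell\alpha)=\sum_{|h|\le9X}t_he(h\alpha)$. Averaging over our fractions gives
$$\frac1\Lambda\sum_{c\in\mathcal C}\ \sum_{a\bmod c}^{*}F\Big(\frac ac\Big)G\Big(\frac{-\ell a}c\Big)=\mathcal S_\ell+\frac1\Lambda\sum_{h\ne0}t_h\sum_{c\in\mathcal C}S(h,0;c).$$
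By (4), Cauchy's inequality, Parseval's identity and Lemma 2, the last term is
$$\lesssim Q^{-1}\sqrt X\sqrt{pX}=N/\sqrt P.$$
With (8), this yields
$$\mathcal S=\frac1{|\mathcal L|\Lambda}\sum_{\ell\in\mathcal L}b_\ell\sum_{c\in\mathcal C}\ \sum_{a\bmod c}^{*}F\Big(\frac ac\Big)G\Big(\frac{-\ell a}c\Big)+\tilde O\Big(\frac N{\sqrt P}\Big).\tag{11}$$

## 5. The source of cancellation

This section involves no automorphic forms. Let $\alpha_c$, for $c\in\mathcal C$, be any complex numbers with $|\alpha_c|\le1$.

**Lemma 3.** *Let $\ell\in\mathcal L$ and $\xi\in\mathbb R$. Let $A$ be an integer coprime to every $c\in\mathcal C$. Then*
$$\Sigma:=\sum_{\substack{c_1,c_2\in\mathcal C\\(c_1,c_2)=1}}\alpha_{c_1}\overline{\alpha_{c_2}}\;e\Big(\frac{A\overline{c_1}}{\ell c_2}+\frac\xi{c_1c_2}\Big)\lesssim\frac{Q^2}{\sqrt R}\Big(1+\frac{|\xi|}{Q^2}\Big)^{1/2}.$$

*Proof.* Write $c_2=rs$ and apply Cauchy's inequality in $(c_1,s)$. By positivity, extend $c_1$ to all integers $u\in(Q,4Q]$ coprime to $\ell s$. Opening the square gives
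$$|\Sigma|^2\ll\frac{Q^2}R\sum_{s,r,r'}\Bigg|\sum_{\substack{Q<u\le4Q\\(u,\ell rr's)=1}}e\Big(\frac{A(r'-r)\bar u}{\ell rr's}+\frac{\xi(r'-r)}{u\,rr's}\Big)\Bigg|.$$
There are $O(Q)$ triples with $r=r'$, and for these the inner sum is $O(Q)$.

There are $O(QR)$ triples with $r\ne r'$. For these the prime $s$ does not divide $A(r'-r)$, since $|r'-r|<s$. The modulus satisfies
$$\ell rr's\ll LRQ=(Q/R)^2.$$
The second term in the phase has total variation $O(|\xi|/Q^2)$. By (5) and partial summation, the inner sum is therefore
$$\lesssim\Big(\frac Qs+\frac QR\Big)\Big(1+\frac{|\xi|}{Q^2}\Big)\ll\frac QR\Big(1+\frac{|\xi|}{Q^2}\Big).$$
Hence $|\Sigma|^2\lesssim Q^4R^{-1}(1+|\xi|/Q^2)$. ∎

Define
$$\rho(h)=\sum_{c\in\mathcal C}\alpha_cS(h,0;c).$$
Trivially and by (4),
$$\rho(0)\ll Q^2,\qquad\rho(h)\ll Q|h|^\varepsilon\quad(h\ne0).\tag{12}$$
Fix a Schwartz function $W\ge0$ with $W\ge1$ on $[-1,1]$, whose Fourier transform $\widehat W(y)=\int W(x)e(xy)\,dx$ is supported in $[-1,1]$.

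**Lemma 4.** *Let $\ell_1,\ell_2\in\mathcal L$. Let $n_1,n_2$ be integers with $|n_i|\le N'$ and $\Delta:=n_1\ell_2-n_2\ell_1\ne0$. Then*
$$J:=\sum_{m\in\mathbb Z}W(m/M)\,\rho(\ell_1m-pn_1)\,\overline{\rho(\ell_2m-pn_2)}\lesssim Q^4/\sqrt R.$$

*Proof.* By (9) and $(*)$, the number $p\ell_1\ell_2\Delta$ is coprime to every $c\in\mathcal C$. Ramanujan sums are real, and
$$S(\ell m-pn,0;c)=\sum_{a\bmod c}^*e\big(a(m-pn\bar\ell)/c\big).$$
Poisson summation in $m$ therefore gives
$$J=M\sum_{k\in\mathbb Z}\sum_{c_1,c_2}\alpha_{c_1}\overline{\alpha_{c_2}}\,\widehat W\Big(\frac{kM}{c_1c_2}\Big)\sum^*_{\substack{a_1\bmod c_1,\ a_2\bmod c_2\\ a_1c_2+a_2c_1\equiv k\ (c_1c_2)}}e\Big(-\frac{a_1pn_1\overline{\ell_1}}{c_1}-\frac{a_2pn_2\overline{\ell_2}}{c_2}\Big).$$
Only $|k|\le16Q^2/M\le16L$ contribute.

If $k=0$, the reduced fractions $a_1/c_1$ and $-a_2/c_2$ agree modulo $1$. So $c_1=c_2$, and the inner sum is $S(p\Delta,0;c_1)=\mu(c_1)=1$. These terms give $O(MQ)\lesssim Q^3$, which is acceptable.

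If $k\ne0$, then $k$ is coprime to $c_1c_2$ by $(*)$. The congruence forces $(c_1,c_2)\mid k$, so $(c_1,c_2)=1$. The inner sum then has exactly one term, with $a_1\equiv k\overline{c_2}$ and $a_2\equiv k\overline{c_1}$. By the reciprocity law
$$\frac{\overline{\ell_1c_2}}{c_1}+\frac{\overline{c_1}}{\ell_1c_2}\equiv\frac1{\ell_1c_1c_2}\pmod1,$$
this term equals
$$e\Big(\frac{A\overline{c_1}}{\ell_1c_2}-\frac{kpn_1}{\ell_1c_1c_2}\Big),\qquad A=kp(n_1-n_2\ell_1\ell_2^*).$$
Here $\ell_2^*$ is a fixed inverse of $\ell_2$ modulo $\prod_{c\in\mathcal C}c$. For each $c\in\mathcal C$ we have $\ell_2A\equiv kp\Delta\pmod c$, so $(A,c)=1$.

Now insert the integral defining $\widehat W$. For fixed $k$ and $x$, the sum over $c_1,c_2$ is the sum of Lemma 3, with $\xi=k(Mx-pn_1/\ell_1)$. By (9), $|\xi|\le16Q^2(1+|x|)$. So the terms with $k\ne0$ contribute
$$\lesssim M\cdot\frac{Q^2}M\cdot\frac{Q^2}{\sqrt R}\int W(x)(1+|x|)^{1/2}dx\ll\frac{Q^4}{\sqrt R}.\qquad∎$$

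**Proposition 5.** *Let $x_m$, for $0<|m|\le M$, and $y_n$, for $0<|n|\le N'$, satisfy*
$$\sum_m|x_m|^2\lesssim1,\qquad\sum_{p\mid m}|x_m|^2\lesssim\frac1p,\qquad\sum_n|y_n|^2\lesssim1.$$
*If $|b_\ell|\le2$, then*
$$\mathcal B:=\sum_{\ell\in\mathcal L}\sum_{m,n}b_\ell\,x_my_n\,\rho(\ell m-pn)\lesssim Q\sqrt{PM}.$$

*Proof.* The terms with $\ell m=pn$ have $p\mid m$. By (12) and Cauchy's inequality for each $\ell$, they contribute $\lesssim PQ^2/\sqrt p$. This is at most $Q\sqrt{PM}$, since $Q^2\le LM$ and $PL\le p$.

Let $\mathcal B'$ be the sum of the other terms. Put $\rho'(h)=\rho(h)$ for $h\ne0$, and $\rho'(0)=0$. Cauchy's inequality in $m$ gives
$$|\mathcal B'|^2\lesssim\sum_{m\in\mathbb Z}W\Big(\frac mM\Big)\Big|\sum_{\ell,n}b_\ell y_n\rho'(\ell m-pn)\Big|^2\ll\sum_{\ell_1,\ell_2,n_1,n_2}|y_{n_1}y_{n_2}|\,|J'|,$$
where $J'$ is $J$ with $\rho'$ in place of $\rho$.

Suppose first that $n_1\ell_2=n_2\ell_1$. We use $J'\lesssim MQ^2$, which follows from (12). By the divisor bound, each pair $(n_1,\ell_2)$ allows $\lesssim1$ pairs $(n_2,\ell_1)$, and conversely. Since $2|y_{n_1}y_{n_2}|\le|y_{n_1}|^2+|y_{n_2}|^2$, these terms contribute $\lesssim PMQ^2$.

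Suppose next that $n_1\ell_2\ne n_2\ell_1$. Each of $\ell_1m-pn_1$ and $\ell_2m-pn_2$ vanishes for at most one $m$, and they never vanish together. So $J'=J+\tilde O(Q^3)\lesssim Q^4/\sqrt R$, by (12) and Lemma 4. Using $N'=LM/p$, $Q^2=L^2Pp$ and $L\le P^2$, we see that these terms contribute
$$\lesssim P^2N'\frac{Q^4}{\sqrt R}=PMQ^2\cdot\frac{L^3P^2}{P^8}\le PMQ^2.\qquad∎$$

## 6. Proof of the Theorem

Apply Lemma 1 with $C=Q$ to both $F$ and $G$ in (11). This is allowed by $(*)$. Call the resulting coefficients $x_m(t)$ and $y_n(t')$. The dual lengths are $M$ and $N'$. By (2), the coefficients satisfy the hypotheses of Proposition 5, uniformly in $t$ and $t'$. The errors $O(p^{-100})$ are negligible.

In the product of the two dual sums, the sum over $a$ is
$$\sum_{a\bmod c}^*e\Big(\frac{\overline{a\ell}\,n-\overline{ap}\,m}c\Big)=S(\ell m-pn,0;c).$$
So this product contributes to (11) the amount
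$$\frac{\sqrt{XN}}{|\mathcal L|\Lambda}\iint\mathcal B(t,t')\,\frac{dt\,dt'}{(1+t^2)(1+t'^2)},$$
where $\mathcal B(t,t')$ is the sum in Proposition 5 with $\alpha_c=\chi(c)c^{-2i(t+t')}$. Since $XM=p^{1+\varepsilon}Q^2$, this is
$$\lesssim\frac{\sqrt{XN}}{PQ^2}\cdot Q\sqrt{PM}\lesssim\sqrt{Np/P}.$$

If $g$ is Eisenstein, there is also the term $E(c)\lesssim N/Q$. For it the sum over $a$ is $S(m,0;c)$. By (4) and Cauchy's inequality, it contributes
$$\lesssim\frac{\sqrt X}{Q^2}\cdot\frac NQ\,\sup_t\sum_{0<|m|\le M}|x_m(t)|\sum_{c\in\mathcal C}|S(m,0;c)|\lesssim\frac{N\sqrt{XM}}{Q^2}\lesssim\frac N{\sqrt P}.$$

Finally, $N/\sqrt P\lesssim\sqrt{Np/P}$. This proves (7), and (3) gives
$$L(1/2,f\otimes g)\lesssim\sqrt{p/P}=p^{1/2-1/190}.$$
As $\varepsilon$ was arbitrary, the Theorem follows. ∎

**Remark.** To recover the theorem of [A+], even Weil's bound can be avoided. Take $P=p^{1/231}$, and keep $R=P^{16}$ and $Q=L\sqrt{Pp}$. Then $(LRQ)^{3/4}\le Q/R$. So Lemma 3 follows in the same way from Kloosterman's elementary bound $S(h,b;c)\ll(h,c)^{1/4}c^{3/4+\varepsilon}$. The rest of the proof is unchanged and gives $\delta=1/462$.

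## References

[A+] K. Aggarwal, S. Kumar, C.-H. Kwan, W. H. Leung, J. Li, M. P. Young, *Level aspect subconvexity for GL(2)×GL(2) L-functions*, arXiv:2412.12410.

[AC] E. Assing, A. Corbett, *Voronoï summation via switching cusps*, arXiv:1904.02025.

[BC] S. Bettin, V. Chandee, *Trilinear forms with Kloosterman fractions*, Adv. Math. 328 (2018).

[DFI1] W. Duke, J. Friedlander, H. Iwaniec, *Bounds for automorphic L-functions. II*, Invent. Math. 115 (1994).

[DFI2] W. Duke, J. Friedlander, H. Iwaniec, *Bilinear forms with Kloosterman fractions*, Invent. Math. 128 (1997).

[DFI3] W. Duke, J. Friedlander, H. Iwaniec, *The subconvexity problem for Artin L-functions*, Invent. Math. 149 (2002).

[HM] G. Harcos, P. Michel, *The subconvexity problem for Rankin–Selberg L-functions and equidistribution of Heegner points. II*, Invent. Math. 163 (2006).

[HY] P. Humphries, L. Yang, *Rankin–Selberg subconvexity via spectral reciprocity*, arXiv:2606.11451.

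[I] H. Iwaniec, *The spectral growth of automorphic L-functions*, J. Reine Angew. Math. 428 (1992).

[IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, AMS Colloquium Publications 53, 2004.

[J] M. Jutila, *Transformations of exponential sums*, Proceedings of the Amalfi Conference on Analytic Number Theory (1989), Salerno, 1992.

[KMV] E. Kowalski, P. Michel, J. VanderKam, *Rankin–Selberg L-functions in the level aspect*, Duke Math. J. 114 (2002).

[Mi] P. Michel, *The subconvexity problem for Rankin–Selberg L-functions and equidistribution of Heegner points*, Ann. of Math. 160 (2004).

[MV] P. Michel, A. Venkatesh, *The subconvexity problem for GL₂*, Publ. Math. IHÉS 111 (2010).

[Mu] R. Munshi, *The circle method and bounds for L-functions – I*, Math. Ann. 358 (2014); arXiv:1202.4068.

[R] C. Raju, *Sub-convexity problem for Rankin–Selberg L-functions*, arXiv:1807.11092.

[Y] L. Yang, *Symmetric spectral reciprocity for GL(2) and uniform subconvexity*, arXiv:2607.04476.
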